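\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[a4paper,left=22mm,right=22mm,top=22mm,bottom=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\be{\mathbf{e}}

\begin{document}
\title{Pathwise uniqueness and optimal convergence rates for stochastic wave equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
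We consider the nonlinear wave equation on $\T^d$, $d\ge2$, with a Lipschitz nonlinearity and a transport noise of covariance $Q$ acting on the velocity. We prove pathwise uniqueness without any regularity assumption on the noise, which answers a question of Liu and Luo. For every $s<1$, we show that the mean square distance in $C([0,T];H^s)$ to the strongly damped limit is at most of order $\|Q\|_{L^1}^{\min\{1,(4-2s_+)/d\}}$, and that this exponent is optimal for all $d$ and $s$. The scaling limit holds if and only if the covariances tend to zero as distributions; in particular, a fixed finite number of vector fields can produce it. At $s=1$ convergence fails for smooth noises, and we compute the limiting error exactly.
\end{abstract}

\section{Introduction}\label{sec-intro}

A wave in a turbulent medium is advected by a velocity field which varies much faster, in space and in time, than the wave itself. Following Kraichnan \cite{Kra}, one often models such a field by a Gaussian noise which is white in time. On large scales its effect should be that of a damping term, as in the dissipative versions of Westervelt's equation \cite{Wes} in acoustics. It is then natural to ask for which noises the damped equation is a valid approximation, and how large the error is.

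We study these questions for the stochastic wave equation
\begin{equation}\label{eq-intro}
\partial_t^2u=\Delta u+f(u)+\dot W\circ\nabla\partial_tu,\qquad W(t,x)=\sum_{j\ge1}\sigma_j(x)B^j_t,
\end{equation}
on $\T^d$, $d\ge2$. The $B^j$ are independent real Brownian motions, the $\sigma_j$ are real divergence-free vector fields, and the product is in the Stratonovich sense. We write $Q$ for the spatial covariance of $W$.

Let us recall the related literature. Galeati \cite{Gal} showed that a scalar advected by small-scale transport noise converges to a solution of the heat equation. Flandoli, Galeati and Luo \cite{FGL} obtained rates for such limits in negative Sobolev norms by estimating stochastic convolutions, and Gaussian fluctuations were studied in \cite{GL}. Convergence in stronger norms was proved by Agresti \cite{Agr} in the presence of molecular diffusion, and by Luo and Tang \cite{LT} for 2D fluid models with rough Kraichnan noise.

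Equation \eqref{eq-intro} was introduced by Liu and Luo \cite{LL}. They constructed probabilistically weak solutions and left pathwise uniqueness open \cite[Remark 4.6]{LL}. They also proved that, as $\|Q\|_{L^1}\to0$, the solutions approach the solution $\bar u$ of a strongly damped wave equation. For $d=2,3$, $f\in C_b^2(\R)$ and $0<\epsilon\le a<\frac12$, they obtained the rate \cite[Theorem 1.8]{LL}
\begin{equation}\label{eq-LL}
\E\,\|u-\bar u\|_{C([0,T];H^{-a})}\lesssim\|Q\|_{L^1}^{(a-\epsilon)/d}.
\end{equation}
To our knowledge, this is the only rate known for \eqref{eq-intro}. In this paper we settle the uniqueness question, find the optimal exponent in all dimensions and in all Sobolev norms below the energy norm, and characterize the noises for which the limit holds.

Our proofs are based on the equation for the energy spectrum $\E|\hat v_l|^2$ of the velocity $v=\partial_tu$. For passive scalars, this equation and a maximum principle were used in \cite{Gal} to prove uniqueness. The idea of estimating $\ell^p$-norms of the spectrum through discrete Poincar\'e inequalities along lattice paths is due to Luo, Tang and Zhao \cite{LTZ}, and weighted inequalities of this type were proved by Rowan \cite{Row} and in \cite{LT}. Lemma \ref{lem-hardy} below is a variant of theirs. The main new step is to apply it to local averages of the spectrum. This gives a bound, valid for every noise, on the energy which returns from small scales to large ones.

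We use the following notation. The torus $\T^d=\R^d/(2\pi\Z)^d$ carries the normalized Lebesgue measure; other periods reduce to this one by rescaling space and time. The Fourier coefficients of $g$ are $\hat g_l$, $l\in\Z^d$, and $\|g\|_{H^s}^2=\sum_l\<l\>^{2s}|\hat g_l|^2$ with $\<l\>=(1+|l|^2)^{1/2}$. We fix $T>0$ and abbreviate $C_TH^s=C([0,T];H^s)$, $L^2_TH^s=L^2([0,T];H^s)$ and $\cH=H^1\times L^2$. The standard basis of $\R^d$ is $\be_1,\dots,\be_d$, and $s_+=\max\{s,0\}$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ may depend on $d,T,f$, on the Sobolev exponents and on the constant $\kappa$ below. It never depends on the noise in any other way.

\subsection{Well-posedness}

The following hypotheses, which are those of \cite{LL}, are in force throughout.

\begin{assumption}\label{asp}
(A1) The fields $\sigma_j$ are divergence-free, $\sum_j\sigma_j(x)\otimes\sigma_j(y)=Q(x-y)$, and $Q(0)=2\kappa I_d$ for a fixed $\kappa>0$.

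(A2) The function $f:\R\to\R$ is globally Lipschitz.
\end{assumption}

Given $(u_0,v_0)\in\cH$, we put $E_0=1+\|(u_0,v_0)\|_\cH^2$ and write \eqref{eq-intro} in It\^o form:
\begin{equation}\label{eq-SWE}\tag{SWE}
\left\{\begin{aligned}
&\partial_tu=v,\\
&dv=\big(\Delta u+f(u)+\kappa\Delta v\big)\,dt+\sum_j\sigma_j\cdot\nabla v\,dB_t^j,\\
&(u(0),v(0))=(u_0,v_0).
\end{aligned}\right.
\end{equation}

\begin{definition}\label{def-sol}
Let $\{B^j\}_j$ be independent Brownian motions on a filtered probability space. A solution of \eqref{eq-SWE} is a progressively measurable process $(u,v)\in L^2(\Omega\times[0,T];\cH)$ such that, for each $\phi\in C^\infty(\T^d)$, the integrated equations tested against $\phi$ hold $\P$-a.s.\ for all $t\in[0,T]$. Here $\<\sigma_j\cdot\nabla v,\phi\>$ means $-\<v,\sigma_j\cdot\nabla\phi\>$.
\end{definition}

This class contains the weak solutions of \cite[Definition 1.3]{LL}.

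\begin{theorem}\label{thm-wp}
For every $(u_0,v_0)\in\cH$ and every stochastic basis, \eqref{eq-SWE} has exactly one solution. It is adapted to the completed filtration of $\{B^j\}_j$, and
$$\sup_{t\le T}\|(u(t),v(t))\|_\cH^2\lesssim E_0,\qquad\P\text{-a.s.}$$
\end{theorem}

\subsection{Scaling limits}

Let $\bar u$ be the solution of the strongly damped wave equation
\begin{equation}\label{eq-limit}
\partial_t^2\bar u=\Delta\bar u+f(\bar u)+\kappa\Delta\partial_t\bar u,\qquad(\bar u(0),\partial_t\bar u(0))=(u_0,v_0),
\end{equation}
and let $\bar v=\partial_t\bar u$. For $s<1$ we define
$$\alpha_s=\min\Big\{1,\frac{4-2s_+}{d}\Big\}.$$
Our main result is the following estimate.

\begin{theorem}\label{thm-rate}
For all $d\ge2$, $s<1$ and $(u_0,v_0)\in\cH$,
\begin{equation}\label{eq-rate}
\E\,\|u-\bar u\|_{C_TH^s}^2+\E\,\|v-\bar v\|_{L^2_TH^{s-1}}^2\lesssim E_0\min\Big\{\|Q\|_{L^1}^{\alpha_s},\ \E\,\|W(1)\|_{H^{-1}}^2\Big\}.
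\end{equation}
If $4-2s_+\ne d$, then $\|Q\|_{L^1}$ may be replaced by the smaller quantity $\|\hat Q\|_{\ell^\infty}$.
\end{theorem}

Thus the exponent in \eqref{eq-LL}, which is less than $\frac1{2d}$, improves to $\frac12$. This holds for merely Lipschitz $f$, in $H^s$ for every $s<1$ if $d=2$, and in $H^{1/2}$ if $d=3$.

Neither bound in \eqref{eq-rate} can be improved. For a sequence of noises $W^n$ satisfying (A1) with the same $\kappa$, we denote by $Q^n$ the covariances and by $(u^n,v^n)$ the solutions. Note that $u^n=\bar u$ when $\nabla\bar v\equiv0$, so this case has to be excluded.

\begin{theorem}\label{thm-sharp}
The noises of Example \ref{eg}(a) satisfy $\|Q^n\|_{L^1}\asymp\|\widehat{Q^n}\|_{\ell^\infty}\asymp n^{-d}$. For these noises,
\begin{equation}\label{eq-sharp}
\liminf_{n\to\infty}\ \|Q^n\|_{L^1}^{-\alpha_s}\,\E\,\|u^n-\bar u\|_{C_TH^s}^2>0
\end{equation}
in each of the following cases:
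\begin{itemize}
\item[(i)] $0\le s<1$, or $s<0$ and $d\le4$; $f$ is arbitrary and $(u_0,v_0)$ is any datum with $\nabla\bar v\not\equiv0$;
\item[(ii)] $s<0$ and $d\ge5$; $f(u)=|u|$ and the data, on which $\bar u$ also depends, form a suitable bounded sequence in $\cH$.
\end{itemize}
For the noises of Example \ref{eg}(b), $\E\|u^n-\bar u\|_{C_TH^s}^2$ is of exact order $\E\|W^n(1)\|_{H^{-1}}^2\asymp n^{-2}$, for every $s\in[0,1)$, every $f$ and every datum with $\nabla\bar v\not\equiv0$.
\end{theorem}

The same estimates identify the exact hypothesis for the scaling limit.

\begin{corollary}\label{cor-iff}
For every $f$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $Q^n\to0$ in the sense of distributions;
\item[(b)] $\E\|u^n-\bar u\|_{C_TH^s}^2\to0$ for all $(u_0,v_0)\in\cH$ and all $s<1$;
\item[(c)] for $u_0=0$, $v_0=\sum_{i=1}^d\cos x_i$ and some $s<1$, $u^n\to\bar u$ in probability in $C_TH^s$.
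\end{itemize}
\end{corollary}

In particular, the assumption $\|Q^n\|_{L^1}\to0$ of \cite{LL} is not necessary. Each noise in Example \ref{eg}(b) consists of $2d(d-1)$ shear flows, and neither $\|Q^n\|_{L^1}$ nor $\|\widehat{Q^n}\|_{\ell^\infty}$ depends on $n$.

Finally, the range $s<1$ cannot be enlarged.

\begin{theorem}\label{thm-endpoint}
Suppose that $Q^n\to0$ in the sense of distributions and that $\sum_k|k|^2|\widehat{Q^n}_k|<\infty$ for each $n$. Then, uniformly in $t\in[0,T]$,
\begin{align*}
\lim_{n\to\infty}\E\,\|u^n(t)-\bar u(t)\|_{H^1}^2&=\kappa\int_0^t\big(1-e^{-4(t-\tau)/\kappa}\big)\|\nabla\bar v(\tau)\|_{L^2}^2\,d\tau,\\
\lim_{n\to\infty}\E\,\|v^n(t)-\bar v(t)\|_{L^2}^2&=\kappa\int_0^t\big(1+e^{-4(t-\tau)/\kappa}\big)\|\nabla\bar v(\tau)\|_{L^2}^2\,d\tau.
\end{align*}
\end{theorem}

\begin{remark}
The two limits add up to the energy dissipated by \eqref{eq-limit}. For smooth noises this energy is therefore stored at small scales, where it approaches equipartition at rate $4/\kappa$. We make no claim at $s=1$ for rough noises, which may dissipate energy anomalously \cite{Row,LT}. We also stress that \eqref{eq-rate} is optimal as a function of the norms appearing in it. For an individual noise the error can be smaller; see Remark \ref{rmk-shell}.
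\end{remark}

\subsection{Organization of the paper}

Section \ref{sec-prelim} describes the noise in Fourier variables, gives the examples and collects some elementary estimates. Theorem \ref{thm-wp} is proved in Section \ref{sec-wp}. Section \ref{sec-spectrum} contains the key estimate, a deterministic inequality on $\Z^d$. All results on the scaling limit are proved in Section \ref{sec-scaling}.

\section{Preliminaries}\label{sec-prelim}

Taking Fourier coefficients in (A1) gives
\begin{equation}\label{eq-orth}
\sum_j(\hat\sigma_j)_k\otimes\overline{(\hat\sigma_j)_{k'}}=\delta_{kk'}\hat Q_k.
\end{equation}
Hence $\hat Q_k$ is Hermitian and nonnegative, $\hat Q_kk=0$ and $\sum_k\operatorname{tr}\hat Q_k=2\kappa d$. The real symmetric matrices $\Gamma_k=(2\kappa)^{-1}\operatorname{Re}\hat Q_k$ satisfy
\begin{equation}\label{eq-Gamma}
\Gamma_k=\Gamma_{-k}\ge0,\qquad\Gamma_kk=0,\qquad\sum_k\Gamma_k=I_d.
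\end{equation}
We set $q_k=\operatorname{tr}\Gamma_k$ and $r(l,m)=l\cdot\Gamma_{l-m}l=m\cdot\Gamma_{l-m}m$. Then
\begin{equation}\label{eq-r}
r(l,m)=r(m,l)\le q_{l-m}\min\{|l|,|m|\}^2,\qquad\sum_mr(l,m)=|l|^2,\qquad\sum_kq_k=d.
\end{equation}
For a progressively measurable $v\in L^2(\Omega\times[0,T];L^2)$, the $l$-th Fourier coefficient of the noise term is the martingale
$$M_l[v](t)=i\sum_j\int_0^t\sum_ml\cdot(\hat\sigma_j)_{l-m}\,\hat v_m\,dB^j.$$
By \eqref{eq-orth} and the It\^o isometry, every bounded deterministic real function $\zeta$ satisfies
\begin{equation}\label{eq-iso}
\E\Big|\int_0^t\zeta\,dM_l[v]\Big|^2=2\kappa\sum_mr(l,m)\int_0^t\zeta^2\,\E|\hat v_m|^2\,d\tau.
\end{equation}

\begin{example}\label{eg}
Every family satisfying \eqref{eq-Gamma} comes from a noise satisfying (A1): one takes suitable multiples of $a\cos(k\cdot x)$ and $a\sin(k\cdot x)$, where $a$ runs through an orthonormal eigenbasis of $\Gamma_k$. In (a) and (c) below, the sum over $k$ is a scalar matrix by the symmetries of the lattice, and $c_n$ is chosen to make it $I_d$.

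(a) Let $\tilde\Gamma^n_k=c_n(|k|^2I_d-k\otimes k)e^{-|k|^2/n^2}$, so that $c_n\asymp n^{-d-2}$, and put
$$\Gamma^n=(1-n^{-d})\,\tilde\Gamma^n+n^{-d}\,\tilde\Gamma^1.$$
By Poisson summation, the covariance associated with $\tilde\Gamma^n$ is the periodization of $c_nn^{d+2}\Phi(nx)$ for a fixed Schwartz function $\Phi$. Hence $n^{-d}\lesssim\|\widehat{Q^n}\|_{\ell^\infty}\le\|Q^n\|_{L^1}\lesssim n^{-d}$. Moreover, $\sum_{|k|\le n/2}\Gamma^n_k\gtrsim I_d$ for large $n$.

(b) Take the fields $c\,\be_i\cos(nx_j)$ and $c\,\be_i\sin(nx_j)$, $i\ne j$, with $c^2=2\kappa/(d-1)$. Then $\Gamma^n$ is supported on the $2d$ points $\pm n\be_j$.

(c) The usual shell noise is $\Gamma_k^n=c_n(I_d-k\otimes k/|k|^2)\mathbf 1_{\{n\le|k|\le2n\}}$.
\end{example}

We measure the size of the noise by
$$\varepsilon=\sup_kq_k\asymp\|\hat Q\|_{\ell^\infty}\le\|Q\|_{L^1},\qquad\eta=\sum_kq_k\<k\>^{-2}=\frac1{2\kappa}\E\|W(1)\|_{H^{-1}}^2,$$
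and, for $\gamma>0$, by
$$\Lambda_\gamma=\sup_{m\ne0}\frac1{|m|^2}\sum_lr(l,m)\<l\>^{-\gamma},\qquad\Theta_\gamma=\sup_m\sum_lq_{l-m}\<l\>^{-\gamma}.$$

\begin{lemma}\label{lem-cov}
The following estimates hold:
\begin{itemize}
\item[(i)] $\Lambda_\gamma\le\Theta_\gamma\le d$, and $\Theta_\gamma\lesssim\varepsilon^{\min\{1,\gamma/d\}}$ if $\gamma\ne d$;
\item[(ii)] $\Lambda_\gamma\lesssim\eta$ if $\gamma\ge2$;
\item[(iii)] $\Lambda_d\lesssim\|Q\|_{L^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim follows from \eqref{eq-r}. If $\gamma>d$, then $\<l\>^{-\gamma}$ is summable. If $\gamma<d$, we split the sum at $|l|=R:=(d/\varepsilon)^{1/d}$ and get $\Theta_\gamma\lesssim\varepsilon R^{d-\gamma}+R^{-\gamma}\lesssim\varepsilon^{\gamma/d}$.

(ii) Separating the terms with $|l|\ge|l-m|/2$ and using \eqref{eq-r}, we find
\begin{equation}\label{eq-split}
\Lambda_\gamma\lesssim\sum_kq_k\<k\>^{-\gamma}+\sup_{m\ne0}\frac1{|m|^2}\sum_{l:\,|l|<|l-m|/2}q_{l-m}\<l\>^{2-\gamma}.
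\end{equation}
In the last sum $|m|>|l-m|/2>|l|$, so $|m|^{-2}\lesssim\<l-m\>^{-2}$. This gives (ii).

(iii) For $\gamma=d$, the second term in \eqref{eq-split} is at most $\varepsilon\sup_m|m|^{-2}\sum_{|l|<|m|}\<l\>^{2-d}\lesssim\varepsilon$. For the first term we use the divergence-free condition to avoid a logarithmic loss, in the spirit of the Bourgain--Brezis inequalities \cite{BB}. By Poisson summation,
$$\Phi_t(x):=\sum_k(I_d-2t\,k\otimes k)e^{-t|k|^2}e^{ik\cdot x}=\Big(\frac\pi t\Big)^{d/2}\sum_{y\in x+2\pi\Z^d}\frac{y\otimes y}{2t}\,e^{-|y|^2/4t}.$$
Hence $\int_0^1t^{d/2-1}|\Phi_t(x)|\,dt\le2\pi^{d/2}\sum_ye^{-|y|^2/4}\lesssim1$, uniformly in $x$. Since $\hat Q_kk=0$, we have $\int_{\T^d}Q:\Phi_t\,dx=2\kappa\sum_kq_ke^{-t|k|^2}$. Therefore
\[
\sum_kq_k\<k\>^{-d}\lesssim\int_0^1t^{d/2-1}\sum_kq_ke^{-t|k|^2}\,dt\lesssim\|Q\|_{L^1}.\qedhere
\]
\end{proof}

It is convenient to write $\Delta u+f(u)=(\Delta-1)u+\tilde f(u)$, where $\tilde f(u)=f(u)+u$ is again Lipschitz. The corresponding Green function $G_l$ is defined by
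$$G_l''+\kappa|l|^2G_l'+\<l\>^2G_l=0,\qquad G_l(0)=0,\quad G_l'(0)=1.$$
For large $|l|$ it equals
\begin{equation}\label{eq-G}
G_l(t)=\frac{e^{-\lambda_l^-t}-e^{-\lambda_l^+t}}{\lambda_l^+-\lambda_l^-},\qquad\text{where }\ \frac{\lambda_l^+}{\kappa|l|^2}\to1\ \text{ and }\ \lambda_l^-\to\frac1\kappa\ \text{ as }|l|\to\infty.
\end{equation}
The next lemma is immediate from this formula, since the finitely many remaining $l$ only affect the constants.

\begin{lemma}\label{lem-G}
We have $\sup_{t\le T}|G_l(t)|\le\int_0^T|G_l'|\,dt\lesssim\<l\>^{-2}$. For each $h>0$ there is $c_h>0$ such that $\int_0^hG_l^2\,dt\ge c_h\<l\>^{-4}$ and $\int_0^h(G_l')^2\,dt\ge c_h\<l\>^{-2}$ for all $l$.
\end{lemma}

\section{Well-posedness for \eqref{eq-SWE}}\label{sec-wp}

The solutions are too rough for It\^o's formula in $\cH$. Instead, we prove uniqueness for the linear equation in Fourier variables. Every solution then inherits the energy inequality of the Galerkin approximations.

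\begin{lemma}\label{lem-linear}
Let $X_0\in\cH$ and let $g\in L^2(\Omega\times[0,T];L^2)$ be progressively measurable. The system
\begin{equation}\label{eq-linear}
\partial_tu=v,\qquad dv=\big((\Delta-1)u+\kappa\Delta v+g\big)\,dt+\sum_j\sigma_j\cdot\nabla v\,dB^j_t,\qquad(u,v)(0)=X_0,
\end{equation}
has a unique solution $X=(u,v)$ in the sense of Definition \ref{def-sol}. It satisfies, $\P$-a.s.,
\begin{equation}\label{eq-energy}
\|X(t)\|_\cH\le\|X_0\|_\cH+\int_0^t\|g\|_{L^2}\,d\tau\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Existence.} Let $\Pi_n$ be the projection onto the modes $|l|\le n$, and let $X_n=(u_n,v_n)$ solve the Galerkin system obtained by applying $\Pi_n$ to $X_0$, to $g$ and to the noise term. We have $\<v_n,\sigma_j\cdot\nabla v_n\>=0$ and $\sum_j\|\Pi_n(\sigma_j\cdot\nabla v_n)\|_{L^2}^2\le2\kappa\|\nabla v_n\|_{L^2}^2$. It\^o's formula thus gives $d\|X_n\|_\cH^2\le2\<g,v_n\>\,dt$, so $X_n$ satisfies \eqref{eq-energy}.

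A subsequence converges weakly to some $X$ in the Hilbert space of progressively measurable processes in $L^2(\Omega\times[0,T];\cH)$. By \eqref{eq-iso}, the integrals involving $X_n$ in the equation for a fixed Fourier mode are bounded linear maps from this space to $L^2(\Omega\times[0,T])$. They pass to the limit, so $X$ has a version with continuous Fourier coefficients which solves these equations. The processes satisfying \eqref{eq-energy} for a.e.\ $(\omega,t)$ form a closed convex set, which therefore contains $X$. By Fatou's lemma in $l$, \eqref{eq-energy} holds a.s.\ for all $t$. General test functions are obtained by approximation with trigonometric polynomials.

\textbf{Uniqueness.} By linearity we may assume $X_0=0$ and $g=0$. Put $a_l(t)=\int_0^t\E|\hat v_l|^2\,d\tau$. It\^o's formula for a single mode, \eqref{eq-iso} and \eqref{eq-r} give
$$a_l'(t)\le\<l\>^2\E|\hat u_l(t)|^2+\E|\hat v_l(t)|^2=2\kappa\sum_mr(l,m)\big(a_m(t)-a_l(t)\big).$$
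With $b_l=\int_0^Ta_l\,dt$, we obtain $a_l(T)\le2\kappa\sum_mr(l,m)(b_m-b_l)$. The nonnegative sequence $b$ is summable, so it attains its maximum at some $l$. For this $l$ we get $a_l(T)=0$, and hence $b_l=0$. Thus $b\equiv0$, which implies $v=0$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
For a progressively measurable $X=(u,v)\in L^2(\Omega\times[0,T];\cH)$, let $\mathcal SX$ be the solution of \eqref{eq-linear} with $g=\tilde f(u)$ and $X_0=(u_0,v_0)$. By the uniqueness in Lemma \ref{lem-linear}, the solutions of \eqref{eq-SWE} are exactly the fixed points of $\mathcal S$. By linearity and \eqref{eq-energy},
$$\|\mathcal SX(t)-\mathcal SX'(t)\|_\cH\le\operatorname{Lip}(\tilde f)\int_0^t\|X-X'\|_\cH\,d\tau,\qquad\P\text{-a.s.}$$
Gr\"onwall's lemma gives uniqueness, and the iterates $\mathcal S^i0$ converge, uniformly in $(\omega,t)$, to a fixed point. The iteration can be carried out in the Brownian filtration, which gives adaptedness. The bound follows from \eqref{eq-energy}, the linear growth of $\tilde f$ and Gr\"onwall's lemma.
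\end{proof}

Without the stochastic integral, \eqref{eq-linear} is a family of decoupled ODEs and \eqref{eq-energy} still holds. The same iteration therefore gives a unique solution of \eqref{eq-limit} in $L^\infty([0,T];\cH)$. Summing the energy identities of its modes, we get
\begin{equation}\label{eq-D}
\sup_{t\le T}\|(\bar u,\bar v)(t)\|_\cH^2+D(T)\lesssim E_0,\qquad\text{where }\ D(t):=2\kappa\int_0^t\|\nabla\bar v\|_{L^2}^2\,d\tau.
\end{equation}

\section{Estimates for the energy spectrum}\label{sec-spectrum}

In this section we use only \eqref{eq-Gamma}, and constants depend only on $d$ and on the indicated parameters. For sequences on $\Z^d$ we write $\nabla_kg_l=g_{l+k}-g_l$ and
$$(Lg)_l=\sum_mr(l,m)(g_m-g_l),\qquad\cE(g,g')=\frac12\sum_{k,l}(l\cdot\Gamma_kl)\,\nabla_kg_l\,\nabla_kg'_l,\qquad\cE(g)=\cE(g,g).$$
Since $r$ is symmetric, $\cE(g,g')=-\sum_lg_l'(Lg)_l$ for finitely supported $g,g'$. We denote by $C_\rho=\{l\in\Z^d:|l|_\infty\le\rho\}$ the lattice cube, by $|C_\rho|$ its cardinality and by $\varphi_\rho$ its indicator function. In the next two lemmas, $N>0$ is any number such that $\sum_{|k|<N}q_k\le\frac12$.

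\begin{lemma}\label{lem-hardy}
Every finitely supported $g:\Z^d\to\R$ satisfies $\sum_l\min\{|l|,N\}^2g_l^2\lesssim\cE(g)$.
\end{lemma}

\begin{proof}
Put $Z=\sum_l\frac{|l|^2}{|l|^2+N^2}g_l^2$. It suffices to show $N^2Z\lesssim\cE(g)$. Fix $k$ with $|k|\ge N$ and a unit vector $a\perp k$. On a line $\ell=m+\Z k$ the number $b=|a\cdot l|$ is constant, and $|m+jk|^2\ge b^2+(j+\tau)^2|k|^2$ with $\tau=m\cdot k/|k|^2$. Comparison with an integral yields
$$\sum_{l\in\ell}\frac1{|l|^2+N^2}\le\frac1{b^2+N^2}+\frac\pi{|k|\sqrt{b^2+N^2}}\le\frac{1+\pi}{N\sqrt{b^2+N^2}}.$$
Moreover $\max_\ell g^2\le\sum_{l\in\ell}|\nabla_kg_l|(|g_l|+|g_{l+k}|)$. We multiply these two bounds by each other and by $b^2$, and sum over all lines:
\begin{align*}
\sum_l\frac{(a\cdot l)^2g_l^2}{|l|^2+N^2}&\le\frac{1+\pi}N\sum_l|a\cdot l|\,|\nabla_kg_l|\,\frac{|a\cdot l|\,(|g_l|+|g_{l+k}|)}{\sqrt{(a\cdot l)^2+N^2}}\\
&\le\frac{2(1+\pi)}N\Big(\sum_l(a\cdot l)^2|\nabla_kg_l|^2\Big)^{1/2}Z^{1/2}.
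\end{align*}
The last step uses the Cauchy--Schwarz inequality and $|a\cdot l|\le\min\{|l|,|l+k|\}$.

Now write $\Gamma_k=\sum_i\theta_{k,i}\,a_{k,i}\otimes a_{k,i}$ with unit vectors $a_{k,i}\perp k$, $\theta_{k,i}\ge0$ and $\sum_i\theta_{k,i}=q_k$. We sum the above inequality with weights $\theta_{k,i}$ over $i$ and $|k|\ge N$. Since $\sum_{|k|\ge N}\Gamma_k\ge\frac12I_d$, another application of the Cauchy--Schwarz inequality gives
\[
\tfrac12Z\le2(1+\pi)N^{-1}\big(2d\,\cE(g)\big)^{1/2}Z^{1/2}.\qedhere
\]
\end{proof}

If the noise has few modes, the spectrum may be supported on a sparse set, and $\ell^p$-bounds then say little about its mass in a cube. For this reason we estimate local averages.

\begin{lemma}\label{lem-average}
Let $0<K\le N/(4\sqrt d)$ and $p\in(1,2]$, with conjugate exponent $p'$. Let $H\ge0$ have finite support in $\{|l|>K\}$ and satisfy $-LH\le J$, where $0\le J\in\ell^1$. There is $\delta_p=\delta(d,p)>0$ such that
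\begin{equation}\label{eq-average}
\|\varphi_\rho*H\|_{\ell^p}\lesssim_pK^{-2}\|\varphi_\rho*J\|_{\ell^p}\qquad\text{for }0\le\rho\le\delta_pK.
\end{equation}
Moreover, with $H(S)=\sum_{l\in S}H_l$,
\begin{align}
H(k+C_R)&\lesssim_p(1+R/K)^{d/p'}K^{-2}\|J\|_{\ell^1}&&\text{for all }k\in\Z^d,\ R\ge0,\label{eq-cube}\\
H(k+C_K)&\lesssim(KN)^{-1}\|J\|_{\ell^1}&&\text{for }|k|\ge N.\label{eq-cube-far}
\end{align}
\end{lemma}

\begin{proof}
We take $\delta_p\le1/(2\sqrt d)$ and put $Y=\varphi_\rho*H$, $g=Y^{p/2}$. Then $g$ is supported in $\{|l|>K/2\}$, so Lemma \ref{lem-hardy} gives $K^2\|g\|_{\ell^2}^2\lesssim\cE(g)$. Testing $-LH\le J$ with $\varphi_\rho*Y^{p-1}$, we obtain
\begin{equation}\label{eq-test}
\cE(H,\varphi_\rho*Y^{p-1})\le\|Y\|_{\ell^p}^{p-1}\|\varphi_\rho*J\|_{\ell^p}.
\end{equation}
After a shift of the summation index, the left-hand side reads
$$\frac12\sum_{k,l}\nabla_k(Y^{p-1})_l\sum_{y\in C_\rho}\big((l-y)\cdot\Gamma_k(l-y)\big)\nabla_kH_{l-y}.$$
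If we replace $(l-y)\cdot\Gamma_k(l-y)$ by $l\cdot\Gamma_kl$, we get $\cE(Y,Y^{p-1})$. To estimate the error, note that for $y\in C_\rho$,
$$\big|(l-y)\cdot\Gamma_k(l-y)-l\cdot\Gamma_kl\big|\lesssim\rho\,(q_k\,l\cdot\Gamma_kl)^{1/2}+\rho^2q_k,$$
and that $\sum_{y\in C_\rho}|\nabla_kH_{l-y}|\le Y_l+Y_{l+k}$, because $H\ge0$. For $a\ge b\ge0$ we have
$$(a-b)(a^{p-1}-b^{p-1})\ge\frac{4(p-1)}{p^2}(a^{p/2}-b^{p/2})^2,\qquad(a+b)(a^{p-1}-b^{p-1})\le2a^{p/2}(a^{p/2}-b^{p/2}).$$
The first inequality is Cauchy--Schwarz for $\int_b^at^{p/2-1}dt$, and the second follows from $p-1\le p/2$. Hence $\cE(Y,Y^{p-1})\ge\frac{4(p-1)}{p^2}\cE(g)$, while the error is at most a constant times
\begin{align*}
\sum_{k,l}(g_l+g_{l+k})|\nabla_kg_l|\big(\rho\,(q_k\,l\cdot\Gamma_kl)^{1/2}+\rho^2q_k\big)&\lesssim\rho\,\cE(g)^{1/2}\|g\|_{\ell^2}+\rho^2\|g\|_{\ell^2}^2\\
&\lesssim(\delta_p+\delta_p^2)\,\cE(g).
\end{align*}
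For small $\delta_p$ the error can be absorbed. Then \eqref{eq-test} and Lemma \ref{lem-hardy} yield
\begin{equation}\label{eq-weighted}
K^2\|Y\|_{\ell^p}^p\lesssim\sum_l\min\{|l|,N\}^2Y_l^p\lesssim_p\|Y\|_{\ell^p}^{p-1}\|\varphi_\rho*J\|_{\ell^p},
\end{equation}
which proves \eqref{eq-average}.

Next take $\rho=\delta_pK$. By H\"older's inequality,
$$H(k+C_R)\le\frac1{|C_\rho|}\sum_{l\in k+C_{R+\rho}}Y_l\le\frac{|C_{R+\rho}|^{1/p'}}{|C_\rho|}\|Y\|_{\ell^p(k+C_{R+\rho})}.$$
Since $\|\varphi_\rho*J\|_{\ell^p}\le|C_\rho|^{1/p}\|J\|_{\ell^1}$ and $|C_{R+\rho}|/|C_\rho|\le(3+2R/\rho)^d$, estimate \eqref{eq-cube} follows from \eqref{eq-average}.

Finally, let $p=2$, $R=K$ and $|k|\ge N$. The cube $k+C_{K+\rho}$ lies in $\{|l|\ge N/2\}$. By \eqref{eq-weighted} and \eqref{eq-average}, the $\ell^2$-norm of $Y$ on this cube is $\lesssim(KN)^{-1}\|\varphi_\rho*J\|_{\ell^2}$. This gives \eqref{eq-cube-far}.
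\end{proof}

We can now prove the key estimate. In the application, $F_l$ will be the total energy which the noise brings into the mode $l$.

\begin{proposition}\label{prop-flux}
There is $\beta=\beta(d)>0$ with the following property. Suppose $q_0\le\beta$, and let $N\ge1$ be the smallest number such that $\sum_{|k|\le N}q_k>\beta$. Let $A\in\ell^1$ and $\bar A$ be nonnegative sequences with $D:=\sum_m|m|^2\bar A_m<\infty$ and
\begin{equation}\label{eq-sub}
|l|^2A_l\le F_l:=\sum_mr(l,m)(A_m+\bar A_m)\qquad\text{for all }l\in\Z^d.
\end{equation}
Then, for $0\le s<1$,
$$\sum_l\<l\>^{2s-4}F_l\lesssim_sD\,\big(\Lambda_{4-2s}+N^{-2}\Theta_{2-2s}\big).$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first separate low and high modes. Since $\sum_mr(l,m)=|l|^2$, the sequence $(A-\lambda)_+$ also satisfies \eqref{eq-sub} for every $\lambda>0$. By monotone convergence as $\lambda\downarrow0$, we may assume that $A$ has finite support. Let $\beta\le1/(4\sqrt d)$ and $K=\beta N$, and define
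$$H_m=A_m\mathbf 1_{\{|m|>K\}},\qquad S_m=\bar A_m+A_m\mathbf 1_{\{|m|\le K\}},\qquad J_l=\sum_mr(l,m)S_m,\qquad b=\sum_{|m|\le K}|m|^2A_m.$$
Then $\|J\|_{\ell^1}=\sum_m|m|^2S_m=D+b$ and, by \eqref{eq-r},
\begin{equation}\label{eq-F}
F_l=J_l+\sum_mr(l,m)H_m\le J_l+|l|^2(q*H)_l.
\end{equation}
Since $|l|^2H_l\le F_l$, we have $-LH\le J$. Also $\sum_{|k|<N}q_k\le\beta$, so Lemma \ref{lem-average} applies, with constants independent of $\beta$.

\textbf{Step 2.} We show that $b\le3D$. If $|l|,|m|\le K$, then $|l-m|<N$. Therefore $\sum_{|l|\le K}r(l,m)\le\beta|m|^2$ for $|m|\le K$, and $\sum_{|l|\le K}J_l\le D+\beta b$. We sum \eqref{eq-sub} over $|l|\le K$ and use \eqref{eq-F}. Applying \eqref{eq-cube} with $p=2$ for $|k|<N$, and \eqref{eq-cube-far} for $|k|\ge N$, we get
$$b\le D+\beta b+K^2\sum_kq_k\,H(k+C_K)\le D+\beta b+C\Big(\beta+\frac KN\Big)(D+b),$$
where $C=C(d)$. We now fix $\beta$ so small that $(1+2C)\beta\le\frac12$. As $b$ is finite, it follows that $b\le3D$.

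\textbf{Step 3.} By Step 2, $\sum_m|m|^2S_m\le4D$, and so $\sum_l\<l\>^{2s-4}J_l\le4D\Lambda_{4-2s}$. In view of \eqref{eq-F}, it remains to estimate
$$\sum_l\<l\>^{2s-2}(q*H)_l\lesssim\sum_{R\in\{1,2,4,\dots\}}R^{2s-2}\,T_R,\qquad T_R:=\sum_{l\in C_R}(q*H)_l=\sum_kq_k\,H(k+C_R).$$
For $R>\delta_2K$ we use \eqref{eq-cube}, with $p$ so close to $1$ that $d/p'<2-2s$. This gives
$$\sum_{R>\delta_2K}R^{2s-2}T_R\lesssim_sDK^{-2}\sum_{R>\delta_2K}R^{2s-2}(R/K)^{d/p'}\lesssim_sDN^{2s-4}\lesssim DN^{-2}\Theta_{2-2s},$$
because $\Theta_{2-2s}\ge\beta\<N\>^{2s-2}$ by the choice of $N$.

For $R\le\delta_2K$ we use $\varphi_R\le2^d|C_R|^{-1}\varphi_R*\varphi_R$. Since $J_l\le\sum_mq_{l-m}|m|^2S_m$, Young's inequality gives $\|\varphi_R*J\|_{\ell^2}\le4D\|\varphi_R*q\|_{\ell^2}$. As $q$ and $\varphi_R$ are even, \eqref{eq-average} with $p=2$ yields
$$T_R\le\frac{2^d}{|C_R|}\sum_l(\varphi_R*q)_l(\varphi_R*H)_l\lesssim\frac D{K^2}\,\frac{\|\varphi_R*q\|_{\ell^2}^2}{|C_R|}\le\frac D{K^2}\sum_{k,k'}q_kq_{k'}\,\varphi_{2R}(k-k').$$
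Consequently
\[
\sum_{R\le\delta_2K}R^{2s-2}T_R\lesssim_sDN^{-2}\sum_{k,k'}q_kq_{k'}\<k-k'\>^{2s-2}\le d\,DN^{-2}\Theta_{2-2s}.\qedhere
\]
\end{proof}

\section{Scaling limit for \eqref{eq-SWE}}\label{sec-scaling}

We begin by removing the nonlinearity. Let $(u^\circ,v^\circ)$ solve \eqref{eq-linear} with datum $(u_0,v_0)$ and the deterministic forcing $g=\tilde f(\bar u)$, and set
$$(w,z)=(u^\circ-\bar u,\,v^\circ-\bar v).$$
The difference $(u-u^\circ,v-v^\circ)$ solves \eqref{eq-linear} with zero datum and $g=\tilde f(u)-\tilde f(\bar u)$. By \eqref{eq-energy}, its $\cH$-norm at time $t$ is at most $\operatorname{Lip}(\tilde f)\int_0^t\|u-\bar u\|_{L^2}\,d\tau$. Since $u-\bar u=w+(u-u^\circ)$, Gr\"onwall's lemma gives, $\P$-a.s.,
\begin{equation}\label{eq-nonlinear}
\sup_{t\le T}\|(u-u^\circ,v-v^\circ)(t)\|_\cH\lesssim\min\big\{\|w\|_{C_TL^2},\|u-\bar u\|_{C_TL^2}\big\}.
\end{equation}
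In particular,
\begin{equation}\label{eq-equiv}
\|u-\bar u\|_{C_TH^s}\asymp\|w\|_{C_TH^s}\qquad\text{for }0\le s<1.
\end{equation}

With $M_l=M_l[v^\circ]$, we have $d\hat w_l=\hat z_l\,dt$ and $d\hat z_l=-(\<l\>^2\hat w_l+\kappa|l|^2\hat z_l)\,dt+dM_l$. Hence
\begin{equation}\label{eq-mild}
\hat w_l(t)=\int_0^tG_l(t-\tau)\,dM_l=\int_0^tG_l'(t-\tau)M_l(\tau)\,d\tau,\qquad\hat z_l(t)=\int_0^tG_l'(t-\tau)\,dM_l.
\end{equation}
We define
$$A_l(t)=2\kappa\int_0^t\E|\hat z_l|^2\,d\tau,\qquad\bar A_l(t)=2\kappa\int_0^t|\hat{\bar v}_l|^2\,d\tau,\qquad F_l(t)=\E|M_l(t)|^2.$$
Then $A(t)\in\ell^1$ and $\sum_m|m|^2\bar A_m(t)=D(t)$. Since $\E\hat z_m=0$, we have $\E|\hat v^\circ_m|^2=\E|\hat z_m|^2+|\hat{\bar v}_m|^2$. Thus \eqref{eq-iso} and It\^o's formula for one mode give
\begin{equation}\label{eq-balance}
\<l\>^2\E|\hat w_l(t)|^2+\E|\hat z_l(t)|^2+|l|^2A_l(t)=F_l(t)=\sum_mr(l,m)\big(A_m(t)+\bar A_m(t)\big).
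\end{equation}

\subsection{Quantitative estimate}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
It suffices to consider $0\le s<1$. If $q_0>\beta$, then $\varepsilon,\eta>\beta$, and the claim follows from Theorem \ref{thm-wp} and \eqref{eq-D}. So let $q_0\le\beta$, and let $N$ be as in Proposition \ref{prop-flux}.

By \eqref{eq-mild}, Lemma \ref{lem-G} and Doob's inequality, $\E\sup_{t\le T}|\hat w_l(t)|^2\lesssim\<l\>^{-4}F_l(T)$. By \eqref{eq-balance}, $A_l(T)\lesssim\<l\>^{-2}F_l(T)$; for $l=0$ both sides vanish, since $M_0=0$. Together with \eqref{eq-nonlinear}, this bounds the left-hand side of \eqref{eq-rate} by a constant times $\sum_l\<l\>^{2s-4}F_l(T)$. Identity \eqref{eq-balance} also implies \eqref{eq-sub}, and therefore
\begin{equation}\label{eq-master}
\E\,\|u-\bar u\|_{C_TH^s}^2+\E\,\|v-\bar v\|_{L^2_TH^{s-1}}^2\lesssim D(T)\big(\Lambda_{4-2s}+N^{-2}\Theta_{2-2s}\big).
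\end{equation}

We have $D(T)\lesssim E_0$, and Lemma \ref{lem-cov} gives all the required bounds for $\Lambda_{4-2s}$. From $\sum_{|k|\le N}q_k>\beta$ we deduce $N^{-2}\lesssim\eta$ and $N^{-2}\lesssim\varepsilon^{2/d}$. Hence $N^{-2}\Theta_{2-2s}\lesssim\eta$. If $2-2s<d$, Lemma \ref{lem-cov}(i) also gives $N^{-2}\Theta_{2-2s}\lesssim\varepsilon^{(4-2s)/d}\lesssim\varepsilon^{\alpha_s}$. In the remaining case $d=2$, $s=0$, we have $N^{-2}\Theta_2\lesssim\varepsilon=\varepsilon^{\alpha_0}$.
\end{proof}

\begin{remark}
Liu and Luo also consider the noise $\dot W\circ\nabla u$ acting on the displacement. They prove convergence, without a rate, to the solution $\bar u$ of the undamped wave equation \cite[Theorem 1.7]{LL}. Lemma \ref{lem-cov} supplies a rate for that model too. The stochastic part of $\hat u_l-\hat{\bar u}_l$ is now $\<l\>^{-1}\int_0^t\sin(\<l\>(t-\tau))\,dM_l[u]$. The addition formula for the sine, Doob's inequality, \eqref{eq-iso} and Gr\"onwall's lemma give, for $0\le s<1$,
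$$\E\,\|u-\bar u\|_{C_TH^s}^2\lesssim\Lambda_{2-2s}\,\E\int_0^T\|\nabla u\|_{L^2}^2\,dt\lesssim E_0\|Q\|_{L^1}^{(2-2s)/d}.$$
Here we used the bound $\E\|u\|_{L^\infty([0,T];H^1)}^2\lesssim E_0$ from \cite[Theorem 1.2]{LL}.
\end{remark}

\subsection{Lower bounds}

In this subsection the constants may also depend on the datum, whenever it is fixed.

\begin{lemma}\label{lem-lower}
Let $0\le s<1$, and let $m\ne0$ be such that $\hat{\bar v}_m\not\equiv0$ on $[0,T]$. Then, uniformly over all noises,
$$\E\,\|u-\bar u\|_{C_TH^s}^2\gtrsim_m\sum_lr(l,m)\<l\>^{2s-4}+\sum_lr(l,m)^2\<l\>^{-2}.$$
\end{lemma}

\begin{proof}
Choose $h\in(0,T/2)$ with $\bar A_m(T-2h)>0$. By \eqref{eq-mild}, the It\^o isometry and Lemma \ref{lem-G},
$$\int_0^T\E|\hat w_l|^2\,dt=\int_0^T\Big(\int_0^{T-\tau}G_l^2\,dt\Big)\,dF_l(\tau)\ge c_h\<l\>^{-4}F_l(T-h).$$
In the same way, $A_l(T-h)\ge2\kappa c_h\<l\>^{-2}F_l(T-2h)$. The first bound and \eqref{eq-equiv} imply
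$$\E\|u-\bar u\|_{C_TH^s}^2\gtrsim\sum_l\<l\>^{2s-4}F_l(T-h).$$
By \eqref{eq-balance}, $F_l(T-h)\ge F_l(T-2h)\gtrsim r(l,m)$, which gives the first sum in the statement. The second one comes from the term $l=m$, since
\[
F_m(T-h)\ge\sum_lr(l,m)A_l(T-h)\gtrsim\sum_lr(l,m)^2\<l\>^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
Since $|\widehat{Q^n}_k|\asymp q^n_k$ and $\sum_kq_k^n=d$, statement (a) means that $q_k^n\to0$ for every $k$. This is equivalent to $\E\|W^n(1)\|_{H^{-1}}^2\to0$. Thus (a) implies (b) by Theorem \ref{thm-rate}, and (b) clearly implies (c). If (c) holds, the a.s.\ bound in $H^1$ and interpolation give $\E\|u^n-\bar u\|_{C_TL^2}^2\to0$. Lemma \ref{lem-lower} with $m=\be_i$ then shows that $\be_i\cdot\Gamma_k^n\be_i\to0$ for all $i$ and $k$, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
In Steps 1 and 2 we fix $m\ne0$ with $\hat{\bar v}_m\not\equiv0$. Throughout, $n$ is large.

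\textbf{Step 1.} Let $0\le s<1$. In Example \ref{eg}(a), the component $\tilde\Gamma^1$ and the modes $|k|\le n/2$ show that
$$\sum_lr^n(l,m)\<l\>^{2s-4}\gtrsim n^{-d}+n^{2s-4}\asymp n^{-d\alpha_s}.$$
Now \eqref{eq-sharp} follows from Lemma \ref{lem-lower}. In Example \ref{eg}(b), the $2d$ numbers $r^n(m\pm n\be_j,m)$ add up to $|m|^2$. The second sum in Lemma \ref{lem-lower} is therefore $\gtrsim n^{-2}$, which matches the upper bound in Theorem \ref{thm-rate}.

\textbf{Step 2.} From now on we use Example \ref{eg}(a). Let $s<0$ and $d\le4$, so that $\alpha_s=\alpha_0=1$. Fix $l$ with $m\cdot\tilde\Gamma^1_{l-m}m>0$; then $r^n(l,m)\gtrsim n^{-d}$. Choose an open interval $I\subset(0,T)$ on which $|\hat{\bar v}_m|$ is bounded away from zero. Let $\zeta\in C_c^\infty(I)$ have $L^2$-norm $1$ and be supported in an interval of length $h$. The function $y=\hat u^n_l-\hat{\bar u}_l$ satisfies
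$$\int_0^T\big(\zeta''-\kappa|l|^2\zeta'+|l|^2\zeta\big)y\,dt=\int_0^T\zeta\,dM_l[v^n]+\int_0^T\zeta\,\hat g_l\,dt,\qquad g=f(u^n)-f(\bar u).$$
By Theorem \ref{thm-rate} with $s=0$, the last integral has second moment at most $Chn^{-d}$, and $\hat v_m^n\to\hat{\bar v}_m$ in $L^2(\Omega\times[0,T])$. By \eqref{eq-iso}, the stochastic integral then has second moment at least $cn^{-d}$ for $n\ge n(\zeta)$. The constants $c$ and $C$ do not depend on $\zeta$. Fixing $h\le c/(4C)$ and $\zeta$, we conclude that $\E\sup_t|y|^2\gtrsim n^{-d}$. This proves \eqref{eq-sharp}.

\textbf{Step 3.} Let $s<0$, $d\ge5$ and $f(u)=|u|$. We need a lower bound of order $n^{-4}$. Put $m=n\be_1$, let $\lambda=\lambda_m^+\asymp n^2$ be as in \eqref{eq-G}, and take
$$v_0=\cos(nx_1),\qquad u_0=-v_0/\lambda.$$
These data are bounded in $\cH$. Let $(U,V)$ solve \eqref{eq-linear} with these data and $g=0$. Its mean is $(\bar U,\bar V)=e^{-\lambda t}(u_0,v_0)$. Theorem \ref{thm-rate}, applied to the nonlinearity $u\mapsto-u$, gives $\E\|U\|_{C_TL^2}^2\lesssim n^{-4}$. Since $|\tilde f(u)|\le2|u|$, inequality \eqref{eq-energy}, its deterministic version and Gr\"onwall's lemma yield
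\begin{equation}\label{eq-perturb}
\E\|u^n(t)-U(t)\|_{L^2}\lesssim\E\int_0^t\|U\|_{L^2}\,d\tau\lesssim tn^{-2},\qquad\int_0^T\|\bar u\|_{L^2}\,dt\lesssim\int_0^T\|\bar U\|_{L^2}\,dt\lesssim n^{-4}.
\end{equation}

To bound $\E\|U(t)\|_{L^1}$ from below, we introduce the centred Gaussian field $\Xi$ defined by $\hat\Xi_l(t)=\int_0^tG_l(t-\tau)\,dM_l[\bar V]$. Let $h\in(0,T/2)$, $t\in[h/2,h]$ and $n\ge n(h)$. By \eqref{eq-G}, $G_l(t-\tau)\gtrsim n^{-2}$ for $|l-m|\le n/2$ and $\tau\le h/4$. Moreover $\sum_{|l-m|\le n/2}r^n(l,m)\gtrsim n^2$. As $\E V=\bar V$, the It\^o isometry gives
$$\E\<U(t),\Xi(t)\>=\E\|\Xi(t)\|_{L^2}^2\ge\frac\kappa2\sum_lr^n(l,m)\int_0^tG_l(t-\tau)^2e^{-2\lambda\tau}\,d\tau\gtrsim n^{-4},$$
with a constant independent of $h$. On the other hand, $\Xi$ is the real part of the field obtained by replacing $\cos(nx_1)$ with $e^{inx_1}$. Hence \eqref{eq-orth} and Lemmas \ref{lem-G} and \ref{lem-cov}(i) show that, for every $x$,
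$$\E\,\Xi(t,x)^2\le2\kappa\sum_lr^n(l,m)\int_0^tG_l(t-\tau)^2e^{-2\lambda\tau}\,d\tau\lesssim\Lambda_4\lesssim n^{-4}.$$
Write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times\T^d)$. As $\Xi$ is Gaussian, $\|\Xi(t)\|_3\lesssim n^{-2}$. H\"older's inequality now gives
$$n^{-4}\lesssim\|U(t)\|_1^{1/3}\|U(t)\|_2^{2/3}\|\Xi(t)\|_3\lesssim\|U(t)\|_1^{1/3}n^{-10/3}.$$
Thus $\E\|U(t)\|_{L^1}\ge cn^{-2}$, with $c$ independent of $h$. By \eqref{eq-perturb}, we can fix $h$ so small that $\E\|u^n(t)\|_{L^1}\ge\frac c2n^{-2}$ on $[h/2,h]$. Finally, we test \eqref{eq-SWE} and \eqref{eq-limit} against the constant $1$ and use \eqref{eq-perturb} again:
$$\E\<u^n(T)-\bar u(T),1\>=\int_0^T(T-t)\big(\E\|u^n(t)\|_{L^1}-\|\bar u(t)\|_{L^1}\big)\,dt\gtrsim n^{-2}.$$
Every $H^s$-norm dominates the spatial mean, so \eqref{eq-sharp} follows.
\end{proof}

\subsection{The energy space}

\begin{proof}[Proof of Theorem \ref{thm-endpoint}]
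By Corollary \ref{cor-iff} and \eqref{eq-equiv}, $\E\|w^n\|_{C_TL^2}^2\to0$. In view of \eqref{eq-nonlinear}, it suffices to find the limits of
$$P_n(t)=\E\|w^n(t)\|_{H^1}^2\qquad\text{and}\qquad K_n(t)=\E\|z^n(t)\|_{L^2}^2.$$

\textbf{Step 1.} We fix $n$ and show that $P_n+K_n=D$. Let $\chi\in C_c^\infty(\R^d;[0,1])$ be supported in the unit ball with $\chi(0)=1$, and put $\chi^R_l=\chi(l/R)$. By \eqref{eq-balance} and the symmetry of $r$,
$$\sum_l\chi^R_l\big(\<l\>^2\E|\hat w_l(t)|^2+\E|\hat z_l(t)|^2\big)=\sum_lA_l(t)(L\chi^R)_l+\sum_{l,m}\chi_l^R\,r(l,m)\bar A_m(t).$$
As $R\to\infty$, the left-hand side tends to $P_n(t)+K_n(t)$ and the last sum tends to $D(t)$. Since $\Gamma$ is even,
$$(L\chi^R)_l=\frac12\sum_k(l\cdot\Gamma_kl)\big(\chi^R_{l+k}+\chi^R_{l-k}-2\chi^R_l\big).$$
A term of this sum vanishes unless one of the points $l,l\pm k$ has norm at most $R$, and in that case $l\cdot\Gamma_kl\le q_kR^2$. Hence $|(L\chi^R)_l|\lesssim\sum_kq_k|k|^2<\infty$, uniformly in $l$ and $R$. Also $(L\chi^R)_l\to0$ for each $l$. As $A(t)\in\ell^1$, dominated convergence proves the claim.

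\textbf{Step 2.} We apply It\^o's formula to $\operatorname{Re}(\hat w_l\overline{\hat z_l})$, take expectations and sum over $l$. This gives the virial identity
$$\E\<w^n(t),z^n(t)\>+\frac\kappa2\,\E\|\nabla w^n(t)\|_{L^2}^2=\int_0^t(K_n-P_n)\,d\tau.$$
Since $\E\|w^n\|_{C_TL^2}^2\to0$ and $K_n=D-P_n\le D(T)$, we obtain
$$\frac\kappa2P_n(t)=\int_0^t(D-2P_n)\,d\tau+o(1),$$
uniformly in $t$. By Gr\"onwall's lemma, $P_n$ converges uniformly to the solution of $\frac\kappa2P'=D-2P$, $P(0)=0$, namely
$$P(t)=\frac12\int_0^t\big(1-e^{-4(t-\tau)/\kappa}\big)D'(\tau)\,d\tau.$$
Then $K_n\to D-P$. Inserting $D'=2\kappa\|\nabla\bar v\|_{L^2}^2$ gives both formulas.
\end{proof}

\end{document}
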